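\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\DD}{\mathbf D}
\newcommand{\MM}{\mathsf M}
\newcommand{\quot}{/\!\!/}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Gl}{Gl}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\coker}{coker}
\newcommand{\uHom}{\underline{\Hom}}
\newcommand{\uExt}{\underline{\Ext}}

\newtheorem{theorem}{Theorem}[section]
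\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{step}{Step}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Ideal classes of Sklyanin algebras via monads]
{Ideal classes of three dimensional Sklyanin algebras via monads}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
De Naeghel and Van den Bergh showed that the reflexive graded ideals of a
generic three dimensional Sklyanin algebra, up to isomorphism and shift, are
parametrized by smooth affine varieties of dimension $2n$, $n\ge 0$. We give a
short proof which uses only graded modules and vector bundles on an elliptic
curve. The main point is that the monads defining the ideals are singled out
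among all complexes of the same shape by the non-vanishing of one determinant.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The model for the result proved here is the classification of ideals in the
first Weyl algebra.

\begin{theorem}[Berest and Wilson \cite{BW1}]\label{weyl}
The isomorphism classes of non-zero right ideals of
$\CC\langle x,y\rangle/(yx-xy-1)$ correspond bijectively to the points of
$\coprod_{n\ge0} C_n$, where $C_0$ is a point and, for $n\ge1$,
\[
C_n=\{(X,Y)\in M_n(\CC)^2\mid \rk(YX-XY-\mathrm{id})=1\}/\Gl_n(\CC).
\]
\end{theorem}

The Calogero-Moser space $C_n$ is smooth and affine of dimension $2n$. One way
to prove Theorem \ref{weyl} is to extend ideals to a noncommutative projective
plane \cite{BW2,KKO,LB}. It is then natural to ask what happens for the generic
such plane, whose homogeneous coordinate ring is a Sklyanin algebra.

Let $k$ be an algebraically closed field of characteristic zero, and let
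$A=k\langle x,y,z\rangle/(f_1,f_2,f_3)$, where $x,y,z$ have degree one and
\begin{equation}\label{relations}
\begin{aligned}
f_1&=ayz+bzy+cx^2,\\
f_2&=azx+bxz+cy^2,\\
f_3&=axy+byx+cz^2.
\end{aligned}
\end{equation}
We require $abc\neq0$ and $(3abc)^3\neq(a^3+b^3+c^3)^3$. The algebra $A$
determines a smooth cubic $E\subset\PP^2$ and a translation $\sigma$ of $E$ (see
\S\ref{curve}). As in \cite{DV1}, we assume that \emph{$\sigma$ has infinite
order}. Write $\cR$ for the set of non-zero reflexive graded right ideals of $A$,
taken up to isomorphism and shift. Our purpose is to reprove the main theorem of
\cite{DV1}.

\begin{theorem}[De Naeghel and Van den Bergh]\label{main}
For each $n\ge0$ there is a non-empty smooth affine variety $D_n$ of pure
dimension $2n$, and there is a natural bijection $\coprod_{n\ge0}D_n\to\cR$.
\end{theorem}

The variety $D_n$ will be the space of isomorphism classes of \emph{monads}
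\begin{equation}\label{K}
K:\qquad A(-1)^n\xrightarrow{\ \alpha\ }A^{2n+1}\xrightarrow{\ \beta\ }A(1)^n,
\end{equation}
and the bijection sends $K$ to $\ker\beta/\operatorname{im}\alpha$ (Theorem
\ref{moduli}). We also recover a description of $D_n$ by a rank condition on
three $n\times n$ matrices, and the facts that $D_0$ is a point and
$D_1=\PP^2-E$.

\begin{remark}
As in \cite{DV1}, irreducibility is not part of the statement. It holds by
\cite{DV2,NS}, and we do not use it.
\end{remark}

The proof in \cite{DV1} establishes Serre duality on the noncommutative plane,
computes the cohomology of line bundles, and transports these along a derived
equivalence to a quiver with relations, and from there to a Kronecker quiver.
It then proves that the resulting representations are stable, and obtains
smoothness by matching a determinantal lower bound for the dimension with an
upper bound for the tangent spaces. This method was extended to other algebras
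in \cite{D,DM}. Independently, Nevins and Stafford \cite{NS} used a Beilinson
spectral sequence, base change theorems and semistable monads to construct
smooth projective moduli spaces in much greater generality. They obtain $D_n$
as an open subset, and refer to \cite{DV1} for its affineness.

The proof below needs no sheaf theory on the noncommutative plane, no quivers
and no stability conditions. It consists of three arguments.
\begin{enumerate}
\item To find the monad of an ideal, truncate its derived dual in degree $-1$,
take a minimal free resolution, and dualize back. A comparison of degrees forces
the shape \eqref{K} (Theorem \ref{equivalence}).
\item A complex \eqref{K} is a monad exactly when its restriction to $E$,
twisted by a fixed line bundle, has no hypercohomology. This says that a certain
$3n\times3n$ matrix is invertible, so the monads form an affine variety
(Proposition \ref{theta}).
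\item A monad has only scalar endomorphisms. By Serre duality on $E$, this makes
the equations $\beta\alpha=0$ transverse (Proposition \ref{smooth}). It also
makes the action of the base change group free, so the quotient is smooth and
affine.
\end{enumerate}

Several of the ideas have earlier sources. Monads over $A$ and their
restrictions to $E$ are taken from \cite{NS}. The construction in (1) is in the
spirit of Horrocks \cite{Ho}; it is close to the free monads of Eisenbud,
Fl{\o}ystad and Schreyer \cite{EFS} and to the truncation functors of Orlov
\cite{Or}. Vanishing of cohomology after a twist is Faltings' test for
semistability on a curve \cite{Fa}, and an auxiliary line bundle of degree zero
on $E$ is already used in \cite[Lemma 5.5.1]{DV1} to produce a semi-invariant.
The self-duality of the endomorphism complex on $E$, used in (3), underlies the
Poisson structures of \cite{NS,HP}. What shortens the proof is that, for
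complexes of the shape \eqref{K}, the cohomological test is by itself
\emph{equivalent} to being a monad. No result of \cite{DV1,DV2,NS} is used.

\section{Preliminaries}

Modules are finitely generated graded right modules unless we say otherwise,
and homomorphisms have degree zero. We put $M(m)_d=M_{m+d}$ and
$\uHom(M,N)=\bigoplus_m\Hom(M,N(m))$, and similarly for $\uExt$. Maps of free
modules are matrices acting on columns from the left. The cohomological degree
of a complex is written as a superscript, and the word ``degree'' on its own
refers to the internal grading. Varieties are reduced.

\subsection{Regularity and duality}\label{regularity}

We quote the following from \cite{ATV1,ATV2}. The algebra $A$ is a left and
right noetherian domain of global dimension three, with
$\dim A_d=\binom{d+2}{2}$ for $d\ge0$. On either side, $\uExt^j(k,A)$ is $k(3)$
for $j=3$ and is zero for $j\ne3$.

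Let $\DD$ be the bounded derived category of finitely generated graded modules,
on the side indicated by the context. Each object of $\DD$ is represented by a
bounded complex of free modules which is \emph{minimal}, meaning that its
differentials have entries in $A_{\ge1}$. Put $M^*=\uHom(M,A)$ and
$C^\vee=\mathbf R\uHom(C,A)$. Then $C^{\vee\vee}=C$ in $\DD$. A module $M$ is
\emph{reflexive} if $M\to M^{**}$ is bijective. Every dual $M^*$ is reflexive,
because $M^*\to M^{***}$ is a split injection between torsion-free modules of
the same rank.

If $T$ is a finite dimensional module, induction on its length gives
\begin{equation}\label{dagger}
T^\vee=T^\dagger[-3],\quad\text{where}\quad T^\dagger=\uExt^3(T,A)
\quad\text{and}\quad \dim T^\dagger_d=\dim T_{-3-d}.
\end{equation}

\begin{lemma}\label{ext}
If $I$ is reflexive, then $\uExt^1(I,A)$ is finite dimensional and
$\uExt^j(I,A)=0$ for $j\ge2$.
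\end{lemma}

\begin{proof}
Dualizing a presentation of $I^*$ gives an exact sequence
$0\to I\to F\to F'\to M\to0$ with $F,F'$ free. So
$\uExt^j(I,A)=\uExt^{j+2}(M,A)$ for $j\ge1$, and this vanishes for $j\ge2$.
Let $T$ be the largest finite dimensional submodule of $M$. The minimal
resolutions of the left and right modules $k$ are dual up to shift, so
$\Tor_3(M/T,k)\cong\uHom(k,M/T)(-3)=0$. Thus $M/T$ has projective dimension at
most two, and $\uExt^3(M,A)=T^\dagger$.
\end{proof}

\subsection{Hilbert polynomials}\label{hilbert}

Let $P$ be a bounded complex of free modules, and let $c_m$ be the number of
summands $A(m)$ in $P$, those in $P^j$ being counted with sign $(-1)^j$. The
\emph{type} of $P$ is the triple of integers
\[
(r,s,t)=\Bigl(\sum_m c_m,\ \sum_m mc_m,\ \sum_m\tbinom m2c_m\Bigr).
\]
For $d\gg0$ we have
\begin{equation}\label{hilb}
\sum_j(-1)^j\dim H^j(P)_d=\sum_mc_m\tbinom{d+m+2}{2}
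=r\tbinom{d+2}{2}+s(d+2)+t.
\end{equation}
The type of a module $M$ is that of a finite free resolution. It carries the
same information as the Hilbert polynomial of $M$, and $r$ is the rank of $M$.
Passing from $M$ to $M(l)$ replaces $s$ by $s+lr$.

A module $I$ of rank one therefore has a unique shift with $s=0$. We say that
$I$ is \emph{normalized with invariant $n$} if it has type $(1,0,-n)$, that is,
if $\dim A_d-\dim I_d=n$ for $d\gg0$. Let $\cR_n$ be the category of reflexive
modules of this type.

A non-zero map from a torsion-free module of rank one to a torsion-free module
is injective, since its kernel has rank zero. This has two consequences. First,
every reflexive module of rank one is a shift of an ideal, so $\cR$ is the
disjoint union over $n\in\ZZ$ of the sets of isomorphism classes in $\cR_n$.
Second,
\begin{equation}\label{end}
\End(I)=k\qquad\text{for }I\in\cR_n.
\end{equation}
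Indeed, an endomorphism has an eigenvalue on any non-zero $I_d$, and subtracting
this eigenvalue leaves a map which is not injective.

\subsection{The elliptic curve}\label{curve}

Regard $f_1,f_2,f_3$ as bilinear forms on $\PP^2\times\PP^2$. By
\cite{ATV1,ATV2}, their zero locus is the graph of a translation $\sigma$ of the
smooth cubic
\[
E:\quad (a^3+b^3+c^3)xyz=abc(x^3+y^3+z^3),
\]
and there is a central element $0\ne g\in A_3$ such that
\[
A/gA=B:=\bigoplus_{d\ge0}H^0(E,\cL_d),\qquad
\cL_d=\cL\otimes\sigma^*\cL\otimes\dots\otimes(\sigma^{d-1})^*\cL .
\]
Here $\cL=\cO_{\PP^2}(1)|_E$, and the product of $u\in B_d$ with $v$ is
$u\otimes(\sigma^d)^*v$. By \cite[Theorem 1.3]{AV}, the functor
$\cF\mapsto\bigoplus_{d\ge0}H^0(E,\cF\otimes\cL_d)$ induces an equivalence from
coherent sheaves on $E$ to $B$-modules modulo finite dimensional ones.

For an $A$-module $M$, let $M_E$ be the sheaf corresponding to $M/Mg$. The
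functor $M\mapsto M_E$ is right exact. Unwinding the definitions, the sheaves
$\cE_m=A(m)_E$ are the line bundles of degree $3m$ given by
\[
\cE_0=\cO_E,\qquad \cE_{m+1}=\cE_m\otimes(\sigma^{-m-1})^*\cL ,
\]
and a linear form $u:A(m)\to A(m+1)$ restricts to multiplication by
$(\sigma^{-m-1})^*u$. Moreover the restriction map
\begin{equation}\label{hom}
\Hom(A(l),A(m))=A_{m-l}\longrightarrow B_{m-l}=\Hom(\cE_l,\cE_m)
\end{equation}
is surjective, and it is bijective when $m-l\le2$.

In $\Pic(E)$, written additively, put $\lambda=[\cE_1]$ and
$\delta=[\cE_1]+[\cE_{-1}]=[(\sigma^{-1})^*\cL]-[\cL]$. If $\sigma$ is
translation by $\xi$, then $\delta\in\Pic^0(E)\cong E$ corresponds to $3\xi$.
Hence \emph{$\delta$ has infinite order}. Translations act trivially on
$\Pic^0(E)$, so $[\cE_{m+1}]-[\cE_m]=\lambda+m\delta$, and therefore
$[\cE_m]=m\lambda+\binom m2\delta$ for all $m\in\ZZ$. It follows that for a
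complex $P$ of type $(r,s,t)$,
\begin{equation}\label{det}
[\det P_E]:=\sum_j(-1)^j[\det P^j_E]=s\lambda+t\delta .
\end{equation}

\section{Reflexive modules of rank one and monads}

This section uses only the properties of $A$ listed in \S\ref{regularity}, so
all its statements hold for left modules as well.

\begin{definition}
A \emph{Kronecker complex of size $n$} is a complex $K$ of the form \eqref{K},
placed in cohomological degrees $-1,0,1$. It is a \emph{monad} if $\coker\beta$
and $\coker\alpha^*$ are finite dimensional. Morphisms are maps of complexes.
\end{definition}

The dual $K^*$ of a monad is a monad of left modules.

\begin{theorem}\label{equivalence}
The category $\cR_n$ is empty for $n<0$. For $n\ge0$, the functor
$K\mapsto H^0(K)$ is an equivalence from the monads of size $n$ to $\cR_n$.
\end{theorem}

\begin{proof}
\begin{step}
\emph{If $K$ is a monad of size $n$, then $I=H^0(K)$ lies in $\cR_n$.}
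We have $\ker\alpha=(\coker\alpha^*)^*=0$. So with $T=\coker\beta$ there is a
triangle
\begin{equation}\label{triangle}
I\to K\to T[-1]\to I[1].
\end{equation}
By \eqref{dagger} its dual is
$T^\dagger[-2]\to K^*\to I^\vee\to T^\dagger[-1]$, which shows that
$H^0(K^*)\cong H^0(K)^*$. Applying this to $K^*$ in place of $K$ gives
$I\cong H^0(K^*)^*$. Hence $I$ is reflexive. By \eqref{hilb} it has the same
type as $K$, which is $(1,0,-n)$.
\end{step}

\begin{step}
\emph{The functor is fully faithful.}
Let $K'$ be a second monad. The module $T$ lives in degrees $\ge-1$, so by
\eqref{dagger} we have $\Ext^j(T,A(m))=0$ for all $j$ and all $m\ge-1$. Hence
$\Hom_\DD(T[j],K')=0$ for all $j$, and \eqref{triangle} yields
\[
\Hom_\DD(K,K')=\Hom_\DD(I,K')=\Hom(I,H^0(K')).
\]
The second equality holds because $H^j(K')=0$ for $j<0$. The left hand side
consists of maps of complexes modulo homotopy. All homotopies vanish, since
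$\Hom(A(m),A(m-1))=0$.
\end{step}

\begin{step}
\emph{Construction of a complex $K$ from $I\in\cR_n$, where $n\in\ZZ$.}
A non-zero element of $I_l$ gives an injection $A(-l)\to I$, and a non-zero
element of $(I^*)_l$ gives an injection $I\to A(l)$. Since
$\dim A_d-\dim I_d$ is bounded, either one forces $l\ge0$. So $I$ and $I^*$ live
in degrees $\ge0$.

Let $C$ be a complex of left modules representing $I^\vee$. By Lemma \ref{ext},
its cohomology consists of $H^0(C)=I^*$ and a finite dimensional module
$H^1(C)=Q$. Let $C_{\ge-1}\subset C$ be the subcomplex formed by the elements of
degree $\ge-1$. Choose a minimal complex $L$ representing $C_{\ge-1}$, and put
$K=L^*$.

The cohomology of $L$ consists of $H^0(L)=I^*$ and $H^1(L)=Q_{\ge-1}$. With
$S=Q/Q_{\ge-1}$ we have a triangle $L\to I^\vee\to S[-1]\to L[1]$, whose dual is
\[
S^\dagger[-2]\to I\to K\to S^\dagger[-1].
\]
So the cohomology of $K$ consists of $H^0(K)=I$ and $H^1(K)=S^\dagger$. As $S$
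lives in degrees $\le-2$, the module $S^\dagger$ lives in degrees $\ge-1$.
Thus both minimal complexes $P=K$ and $P=K^*$ have the following property.
\begin{itemize}
\item[($*$)] $H^0(P)$ lives in degrees $\ge0$; $H^1(P)$ is finite dimensional
and lives in degrees $\ge-1$; and $H^j(P)=0$ for $j\neq0,1$.
\end{itemize}
\end{step}

\begin{step}
\emph{The complex $K$ is a monad of size $n$.}
Let $e$ be the lowest degree in which a minimal complex $P$ is non-zero. Its
differential vanishes in degree $e$, so $P^j_e=H^j(P)_e$ for all $j$. If $P$
satisfies ($*$), it follows that every summand $A(m)$ of a term of $P$ has
$m\le1$, and that $A(1)$ occurs only in $P^1$. Apply this to $K$ and to $K^*$.
We find that $K$ involves only $A(-1)$, $A$ and $A(1)$, that $A(1)$ occurs only
in $K^1$, and that $A(-1)$ occurs only in $K^{-1}$.

By minimality, a summand $A$ of $K^j$ can map non-trivially only to summands
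$A(1)$, and can receive non-zero maps only from summands $A(-1)$. If $j\neq0$ it
therefore splits off from the complex $K$. This is impossible, since $H^j(K)$ is
finite dimensional. Hence $K$ has the form
\[
A(-1)^{n'}\to A^w\to A(1)^{n''}.
\]
Its type $(w-n'-n'',\,n'-n'',\,-n')$ equals the type $(1,0,-n)$ of $I$. So
$n'=n''=n\ge0$ and $w=2n+1$. By ($*$), $K$ is a monad.\qedhere
\end{step}
\end{proof}

Combining this with \eqref{end} we obtain:

\begin{corollary}\label{schur}
Every endomorphism of a monad is a scalar.
\end{corollary}

\section{Restriction to the elliptic curve}

The first lemma goes back to \cite[\S7]{ATV2} (see also
\cite[Lemma 2.8.2]{DV1}). We include a direct proof.

\begin{lemma}\label{nakayama}
A module $T$ is finite dimensional if and only if $T_E=0$.
\end{lemma}

\begin{proof}
One implication is trivial. Assume $T_E=0$, so that $T/Tg$ is finite
dimensional. Then $g:T_d\to T_{d+3}$ is surjective for $d\gg0$. The Hilbert
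polynomial of $T$ is therefore bounded, hence equal to a constant $t$, and these
maps are bijective for $d\gg0$.

Let $P$ be a finite free resolution of $T$. It has type $(0,0,t)$. Up to shift,
the cohomology modules of $P/Pg$ are the kernel and the cokernel of $g$ on $T$,
and both are finite dimensional. So $P_E$ is exact, and \eqref{det} gives
$t\delta=0$. Hence $t=0$.
\end{proof}

A Kronecker complex $K$ of size $n$ restricts to a complex of vector bundles
\[
K_E:\qquad \cE_{-1}^n\xrightarrow{\ \alpha_E\ }\cO_E^{2n+1}
\xrightarrow{\ \beta_E\ }\cE_1^n .
\]

\begin{lemma}\label{fibres}
The complex $K$ is a monad if and only if $\beta_E$ and the dual of $\alpha_E$
are surjective. In that case $K_E$ is quasi-isomorphic to a line bundle $\cN$,
in cohomological degree zero, with $[\cN]=-n\delta$.
\end{lemma}

\begin{proof}
The entries of $\alpha$ and $\beta$ are linear forms, so they may be evaluated
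at points $p\in E$. Up to scalars, the fibres of $\alpha_E$ and $\beta_E$ at $p$
are $\alpha(p)$ and $\beta(\sigma^{-1}p)$. By Lemma \ref{nakayama},
$\coker\beta$ is finite dimensional if and only if $\beta_E$ is surjective, that
is, $\rk\beta(p)=n$ for all $p\in E$.

The opposite algebra of $A$ has relations \eqref{relations} with $a$ and $b$
interchanged. It has the same curve $E\subset\PP^2$, with automorphism
$\sigma^{-1}$. So the same argument shows that $\coker\alpha^*$ is finite
dimensional if and only if $\rk\alpha(p)=n$ for all $p\in E$. This proves the
first claim. The second follows by counting ranks and using \eqref{det}.
\end{proof}

From now on let $\cU=(\cE_{-1}\otimes\cE_1)^{-1}$, a line bundle of class
$-\delta$. Recall that a non-trivial line bundle of degree zero on $E$ has no
cohomology.

\begin{lemma}\label{acyclic}
A Kronecker complex $K$ is a monad if and only if
$\HH^j(E,K_E\otimes\cU)=0$ for all $j$.
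\end{lemma}

\begin{proof}
Put $\cF=K_E\otimes\cU$. If $K$ is a monad of size $n$, then $\cF$ is
quasi-isomorphic to a line bundle of class $-(n+1)\delta\ne0$, so it has no
hypercohomology.

Conversely, assume that $\cF$ has no hypercohomology. Since $E$ is a curve,
$\HH^1(E,\cF)$ surjects onto the global sections of the sheaf
$\mathcal H^1(\cF)=\coker\beta_E\otimes\cU$. So this sheaf has no non-zero
sections. But it is globally generated, being a quotient of
$(\cE_1\otimes\cU)^n$ with $\deg(\cE_1\otimes\cU)=3$. Hence it is zero, and
$\beta_E$ is surjective.

By Serre duality on $E$, the dual complex of $\cF$ has no hypercohomology
either. Its last term is again a sum of line bundles of degree three. So the
dual of $\alpha_E$ is surjective as well, and Lemma \ref{fibres} applies.
\end{proof}

We now express this condition by a determinant. Write
$(x_1,x_2,x_3)=(x,y,z)$, $\alpha=\sum\alpha_jx_j$ and $\beta=\sum\beta_ix_i$,
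where $\alpha_j$ and $\beta_i$ are scalar matrices. The equation $\beta\alpha=0$
means that
\begin{equation}\label{XYZ}
\sum_{i,j}\beta_i\alpha_j\,x_i\otimes x_j=Xf_1+Yf_2+Zf_3
\qquad\text{in }M_n(k)\otimes A_1\otimes A_1
\end{equation}
for certain $X,Y,Z\in M_n(k)$. Explicitly,
$(X,Y,Z)=c^{-1}(\beta_1\alpha_1,\beta_2\alpha_2,\beta_3\alpha_3)$.

\begin{proposition}\label{theta}
There are matrices $\Phi_1,\Phi_2,\Phi_3\in M_3(k)$, depending only on $A$, such
that a Kronecker complex $K$ is a monad if and only if
\[
\theta(X,Y,Z):=\det(X\otimes\Phi_1+Y\otimes\Phi_2+Z\otimes\Phi_3)\neq0 .
\]
\end{proposition}

\begin{proof}
Put $\cG_m=\cE_m\otimes\cU$. Among the cohomology groups of $\cG_{-1}$, $\cG_0$
and $\cG_1$, the only non-zero ones are $H^1(E,\cG_{-1})$ and $H^0(E,\cG_1)$,
both of dimension three. The hypercohomology spectral sequence of
$K_E\otimes\cU$ therefore reduces to a single differential
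\[
d_2:H^1(E,\cG_{-1})^n\to H^0(E,\cG_1)^n .
\]
By Lemma \ref{acyclic}, $K$ is a monad if and only if $d_2$ is bijective.

To compute $d_2$, cover $E$ by two affine open sets and let
$\partial:\check C^0\to\check C^1$ be the \v Cech differential. It is bijective
for the sheaf $\cG_0$. Up to sign, $d_2$ sends the class of
$\gamma\in\check C^1(\cG_{-1})^n$ to $\beta_E\,\partial^{-1}(\alpha_E\gamma)$.

For a relation $f_l=\sum_iu_i\otimes v_i$, let the $v_i$ act as maps
$\cG_{-1}\to\cG_0$ and the $u_i$ as maps $\cG_0\to\cG_1$, and define
\[
\Phi_l:H^1(E,\cG_{-1})\to H^0(E,\cG_1),\qquad
[\gamma]\mapsto\sum_iu_i\,\partial^{-1}(v_i\gamma).
\]
Because $\sum_iu_iv_i=0$, the right hand side is killed by $\partial$, and it
vanishes when $\gamma$ is a coboundary. So $\Phi_l$ is well defined. By
\eqref{XYZ} we have $d_2=\pm(X\otimes\Phi_1+Y\otimes\Phi_2+Z\otimes\Phi_3)$.
It remains to fix bases in the two spaces of dimension three.
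\end{proof}

\section{Elliptic Calogero-Moser spaces}

Let $V_n$ be the vector space of all pairs $(\alpha,\beta)$ of matrices over
$A_1$ of sizes $(2n+1)\times n$ and $n\times(2n+1)$. It has dimension
$6n(2n+1)$. Define
\[
\mu:V_n\to M_n(A_2),\qquad(\alpha,\beta)\mapsto\beta\alpha,
\]
and let $U_n\subset\mu^{-1}(0)$ be the set of monads. By Proposition
\ref{theta}, $U_n$ is the principal open subset $\{\theta\ne0\}$ of
$\mu^{-1}(0)$. In particular \emph{$U_n$ is an affine variety}.

\subsection{Existence of monads}

The following example is a form of the one in \cite[Lemma 5.2.1]{DV1}.

\begin{lemma}\label{nonempty}
The variety $U_n$ is non-empty for all $n\ge0$.
\end{lemma}

\begin{proof}
The complex $0\to A\to0$ settles the case $n=0$. Let $n\ge1$ and
$0\ne u\in A_1$. The line bundle $\cE_{-n}^{-1}$ has degree $3n$, so it has no
base points. By \eqref{hom} we can choose $v\in A_n$ such that the maps
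$u:\cE_{-1}\to\cO_E$ and $v:\cE_{-n}\to\cO_E$ have no common zero. Then
$A/(uA+vA)$ is finite dimensional by Lemma \ref{nakayama}. Put
\[
I=\ker\bigl((u\ \,v):A(n)\oplus A(1)\to A(n+1)\bigr).
\]
This is the dual of the cokernel of the dual map, so it is reflexive. By
\eqref{hilb} its type is $(1,0,\binom n2-\binom{n+1}2)=(1,0,-n)$. Thus
$I\in\cR_n$, and Theorem \ref{equivalence} provides a monad of size $n$.
\end{proof}

\subsection{Smoothness}

\begin{proposition}\label{smooth}
The differential of $\mu$ is surjective at every point of $U_n$. Consequently
$U_n$ is smooth of pure dimension $6n(2n+1)-6n^2=6n^2+6n$.
\end{proposition}

\begin{proof}
Let $K=(\alpha,\beta)$ be a monad, and let $\cC=\mathcal Hom(K_E,K_E)$ be the
complex of local endomorphisms
\[
\cC^{-2}\to\cC^{-1}\to\cC^0\to\cC^1\to\cC^2 .
\]
By \eqref{hom}, the global sections of $\cC^0\to\cC^1\to\cC^2$ form the
corresponding part of the endomorphism complex of $K$ itself. In particular
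$K_E$ and $K$ have the same endomorphisms, and $H^0(E,\cC^1)\to H^0(E,\cC^2)$ is
the map
\[
V_n\to M_n(A_2),\qquad(\alpha',\beta')\mapsto\beta\alpha'+\beta'\alpha ,
\]
which is the differential of $\mu$ at $K$.

By Lemma \ref{fibres}, $K_E$ is locally the direct sum of $\cN$ and a
contractible complex. So $\cC$ is exact except at $\cC^0$. If $\cJ$ is the image
of $\cC^{-1}\to\cC^0$, we get an exact sequence
\[
0\to\cC^{-2}\to\cC^{-1}\to\cJ\to0 .
\]
A global section of $\cJ$ is an endomorphism of $K_E$, hence a scalar by
Corollary \ref{schur}. It is locally homotopic to zero, so it acts as zero on
$\cN$, and the scalar is zero. Thus $H^0(E,\cJ)=0$, and
$H^1(E,\cC^{-2})\to H^1(E,\cC^{-1})$ is injective.

The trace pairing identifies $\cC^1\to\cC^2$, up to signs, with the dual of
$\cC^{-2}\to\cC^{-1}$. Since the canonical bundle of $E$ is trivial, Serre
duality shows that $H^0(E,\cC^1)\to H^0(E,\cC^2)$ is surjective. The last
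assertion is the Jacobian criterion.
\end{proof}

\subsection{The classification}

The reductive group
\[
G_n=(\Gl_n\times\Gl_{2n+1}\times\Gl_n)/k^*,\qquad\dim G_n=6n^2+4n,
\]
acts on $U_n$ by base change, and its orbits are the isomorphism classes of
monads of size $n$. Put
\[
D_n=U_n\quot G_n=\operatorname{Spec}k[U_n]^{G_n}.
\]
We use the following standard consequence of Luna's slice theorem
\cite[\S III.1]{Lu}. If a reductive group $G$ acts on an affine variety $U$ with
trivial stabilizers, then $U\to U\quot G$ is a principal $G$-bundle in the
\'etale topology. (All orbits are closed here, since they have the same
dimension.)

\begin{theorem}\label{moduli}
The variety $D_n$ is non-empty, affine and smooth of pure dimension $2n$. The
assignment $K\mapsto H^0(K)$ induces a bijection from the points of $D_n$ to the
isomorphism classes in $\cR_n$, and hence a bijection
$\coprod_{n\ge0}D_n\to\cR$.
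\end{theorem}

\begin{proof}
By Proposition \ref{theta}, Lemma \ref{nonempty} and Proposition \ref{smooth},
$U_n$ is affine, non-empty and smooth of pure dimension $6n^2+6n$. By Corollary
\ref{schur} the stabilizers in $G_n$ are trivial. So $U_n\to D_n$ is a principal
$G_n$-bundle. Hence the points of the affine variety $D_n$ are the orbits, and
$D_n$ is smooth of pure dimension $(6n^2+6n)-(6n^2+4n)=2n$. The bijections come
from Theorem \ref{equivalence} and \S\ref{hilbert}.
\end{proof}

This proves Theorem \ref{main}.

\subsection{Description by three matrices}

Dividing first by $\Gl_{2n+1}$ gives a description which resembles that of
$C_n$. It has the same form as the one in \cite[\S5.5]{DV1}, with $\theta$ in
the role of the semi-invariant used there. In block form, \eqref{XYZ} reads
\begin{equation}\label{moore}
\begin{pmatrix}\beta_1\\ \beta_2\\ \beta_3\end{pmatrix}
\begin{pmatrix}\alpha_1&\alpha_2&\alpha_3\end{pmatrix}
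=\MM(X,Y,Z):=
\begin{pmatrix}cX&aZ&bY\\ bZ&cY&aX\\ aY&bX&cZ\end{pmatrix}.
\end{equation}

\begin{proposition}\label{matrices}
For $n\ge1$ we have $D_n\cong W_n\quot(\Gl_n\times\Gl_n)$, where
\[
W_n=\{(X,Y,Z)\in M_n(k)^3\mid \rk\MM(X,Y,Z)\le2n+1,\ \theta(X,Y,Z)\neq0\}
\]
and the group acts by left and right multiplication. The points of $D_n$ are the
orbits in $W_n$, and the rank of $\MM(X,Y,Z)$ equals $2n+1$ everywhere on $W_n$.
\end{proposition}

\begin{proof}
By the first fundamental theorem of invariant theory \cite[Ch.~11]{Pr}, the
product on the left of \eqref{moore} identifies $V_n\quot\Gl_{2n+1}$ with the
variety of $3n\times3n$ matrices of rank at most $2n+1$. The closed invariant
subset $\mu^{-1}(0)$ is the preimage of the matrices of the form $\MM(X,Y,Z)$.
As $\Gl_{2n+1}$ is linearly reductive, the quotient of $\mu^{-1}(0)$ is its
image. Inverting $\theta$ gives $U_n\quot\Gl_{2n+1}=W_n$, and the first claim
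follows. Each fibre of $W_n\to D_n$ is the image of a $G_n$-orbit, so it is a
single orbit.

If $\MM(X,Y,Z)$ had rank at most $2n$ at a point of $W_n$, we could choose the
factorization \eqref{moore} through $k^{2n}\subset k^{2n+1}$. By Proposition
\ref{theta} this would give a monad with $A$ as a proper direct summand,
contradicting Corollary \ref{schur}.
\end{proof}

\begin{corollary}
The variety $D_0$ is a point, and $D_1\cong\PP^2-E$.
\end{corollary}

\begin{proof}
The first claim is clear. For $n=1$ we have
\[
\det\MM(X,Y,Z)=(a^3+b^3+c^3)XYZ-abc(X^3+Y^3+Z^3),
\]
which is the equation of $E$. By Proposition \ref{matrices} it does not vanish
on $W_1$. Conversely, if $\MM(X,Y,Z)$ is invertible, then so are both factors in
any factorization \eqref{moore}. The entries of $\alpha$ then span $A_1$, as do
those of $\beta$. So $(\alpha,\beta)$ is a monad and $(X,Y,Z)\in W_1$. Thus
$W_1$ is the complement in $k^3$ of the cone over $E$, and the group acts on it
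by scalars.
\end{proof}

\end{document}
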